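\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{prob}[lemma]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ima{im}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\half}[1]{\left\lfloor\frac{#1}{2}\right\rfloor}

\title{The Largest Commutative Subsemigroups of the\\
Symmetric Inverse Semigroup: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a set with $n$ elements, and let $\mi(X)$ be the semigroup of all bijections between
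subsets of $X$. In 2012, Ara\'ujo, Bentz, and Konieczny classified the commutative subsemigroups of
$\mi(X)$ of maximum order: one obtains the semilattice of idempotents when $n<10$, and the balanced
null monoids when $n\geq10$. Their proof depends on a long analysis of nilpotent semigroups and on a
computer calculation.

We give a short, self-contained proof of the complete classification that needs no computer. If a
non-identity element of a commutative submonoid of $\mi(X)$ has a fixed point, then $X$ splits into
two invariant sets. If there is no such element, then restriction to a minimal generating subset of
$X$ maps the non-identity elements injectively into a null semigroup. The description of the largest
commutative nilpotent subsemigroups of $\mi(X)$ and the clique number of its commuting graph follow
as corollaries.

\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 20M20, 20M14, 20M18, 05C25.
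\end{abstract}

\section{Introduction}

For a finite non-commutative semigroup $S$, the \emph{commuting graph} $\cg(S)$ is obtained by taking
the non-central elements of $S$ as vertices and joining two of them whenever they commute. Finding the
clique number of this graph amounts to finding the maximum order of a commutative subsemigroup of $S$.
For the symmetric groups, the abelian subgroups of maximum order were found in 1989 by Burns and
Goldsmith \cite{BuGo89}.

In 2012, Ara\'ujo, Bentz, and Konieczny \cite{ABK} solved the corresponding problem for the
\emph{symmetric inverse semigroup} $\mi(X)$, which consists of the bijections between subsets of a
finite set $X$ under composition. Their main theorem \cite[Theorem~5.3]{ABK} says that the largest
commutative subsemigroup of $\mi(X)$ is its semilattice of idempotents if $|X|<10$, and that the largest
ones are the balanced null monoids (see Definition~\ref{dbal}) if $|X|\geq10$. Most of their proof is
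devoted to nilpotent semigroups \cite[Section~4]{ABK}. There a carefully chosen point is deleted from
$X$, the transformations involving that point are truncated so that they still commute, and the fibers
of the truncation are estimated. The resulting induction uses a computer search for $4\leq|X|\leq7$.
Further arguments are then needed to accommodate a nontrivial group of units.

More recently, Cain, Malheiro, and Paulista \cite{CMP24} found the largest commutative nilpotent
semigroups of full transformations by encoding such semigroups as labeled trees. Paulista \cite{Pa25}
extended that method to commutative semigroups of full or partial transformations with one idempotent.
We know of no proof of the theorem on $\mi(X)$ other than the original one.

The purpose of this paper is to give a short proof of that theorem, including the list of extremal
semigroups (Theorem~\ref{tgen}). In place of nilpotent semigroups, we work with commutative monoids in
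which only the identity has a fixed point. A single injection gives the sharp bound for these monoids,
treating units and nilpotents alike, and it also settles the case of equality (Theorem~\ref{tsem}).
Every other commutative monoid splits (Lemma~\ref{lspl}), and one numerical inequality
(Lemma~\ref{lpro}) then completes the proof. We also recover the theorem of \cite{ABK} on nilpotent
semigroups (Corollary~\ref{cnil}) and the clique number of $\cg(\mi(X))$ (Corollary~\ref{ccli}). The
results of \cite{ABK} on diameters are a separate matter, which we do not consider.

Several ingredients are borrowed. The extremal examples, the plan of inducting over a partition of $X$
into invariant sets, and the two counting facts in Lemma~\ref{lbal} come from \cite{ABK}. Restriction to
generators is a classical device. It underlies the fact that a transitive abelian permutation group is
regular, as well as the module-theoretic approach to Schur's bound $\lfloor n^2/4\rfloor+1$ on the
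dimension of a commutative algebra of $n\times n$ matrices (see Gustafson \cite{Gu76} and Cowsik
\cite{Co93}). Theorem~\ref{tsem} is a combinatorial counterpart of that bound. Our use of maps of rank
one in the case of equality also has a parallel for matrix algebras, in the work of Shchastnyi
\cite[proof of Theorem~6.1]{Sh26}. None of the results in these papers is assumed below.

In what follows, $X$ is a set with $n\geq1$ elements and $m=\half{n}$. Transformations act on the right,
so $x(\al\bt)=(x\al)\bt$. The symbols $1$ and $0$ stand for the identity on $X$ and the empty
transformation. A \emph{monoid in $\mi(X)$} is a subsemigroup of $\mi(X)$ that contains $1$.

\section{Fixed Points of Commuting Elements of $\mi(X)$}

In this section, we show how a fixed point leads to a decomposition of a commutative monoid in $\mi(X)$.

We write $\dom(\al)$ and $\ima(\al)$ for the domain and image of $\al\in\mi(X)$, and $\al|_A$ for the
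restriction of $\al$ to $A\cap\dom(\al)$. For distinct $x,y\in X$, the transformation with domain
$\{x\}$ that sends $x$ to $y$ is written $[x\,y]$. The idempotents of $\mi(X)$ are the identity maps on
the subsets of $X$. They form a commutative semigroup $E(\mi(X))$ of order $2^n$.

We will use commutativity in the following form:
\begin{equation}\label{ecom}
\mbox{if $\al\bt=\bt\al$ and $x\bt=y$, then $y\al=(x\al)\bt$.}
\end{equation}
The last equality includes the assertion that if either side is defined, then so is the other.

\begin{lemma}\label{lfix}
Let $\bt,\gam\in\mi(X)$ commute, and let $x\bt=y$. Then $\gam$ fixes $x$ if and only if $\gam$ fixes $y$.
\end{lemma}
\begin{proof}
By (\ref{ecom}), $y\gam=y$ if and only if $(x\gam)\bt=x\bt$. Since $\bt$ is injective, the latter is
equivalent to $x\gam=x$.
\end{proof}

We borrow the following term from the theory of permutation groups.

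\begin{defi}
A monoid in $\mi(X)$ is \emph{semiregular} if none of its elements other than $1$ has a fixed point.
\end{defi}

\begin{lemma}\label{lspl}
Let $S$ be a commutative monoid in $\mi(X)$ that is not semiregular. Then $X$ is a disjoint union of
nonempty sets $A$ and $B$ such that:
\begin{itemize}
\item[\rm(1)] $S_A=\{\al|_A:\al\in S\}$ and $S_B=\{\al|_B:\al\in S\}$ are commutative subsemigroups of
$\mi(A)$ and $\mi(B)$, respectively.
\item[\rm(2)] $|S|\leq|S_A|\cdot|S_B|$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\gam\in S-\{1\}$ with a fixed point. Let $A$ be the set of fixed points of $\gam$ and let
$B=X-A$. Both sets are nonempty. By Lemma~\ref{lfix}, no element of $S$ sends a point of one of these
sets to a point of the other. Hence $\al\mapsto\al|_A$ and $\al\mapsto\al|_B$ are homomorphisms from $S$
to $\mi(A)$ and $\mi(B)$, which gives (1). The two restrictions together determine $\al$, which
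gives~(2).
\end{proof}

\section{The Largest Commutative Semiregular Monoids in $\mi(X)$}

In this section, we deal with the monoids to which Lemma~\ref{lspl} does not apply
(Theorem~\ref{tsem}). We first recall the semigroups of \cite{ABK} with which they will be compared.

\begin{defi}\label{dbal}
For $K\subseteq X$ and $L=X-K$, let
\[
S_{K,L}=\{\al\in\mi(X):\dom(\al)\subseteq K\mbox{ and }\ima(\al)\subseteq L\}.
\]
This is a \emph{null semigroup}, that is, all products in it are $0$. If $|K|$ and $|L|$ differ by at
most $1$, then $S_{K,L}$ is said to be \emph{balanced}, and $S_{K,L}\cup\{1\}$ is called a
\emph{balanced null monoid}.
\end{defi}

Choosing a domain of size $r$, an image of size $r$, and a bijection between them, we obtain
\begin{equation}\label{eord}
|S_{K,L}|=\sum_{r=0}^{a}\binom{a}{r}\binom{n-a}{r}r!,\quad\mbox{where $a=\min\{|K|,|L|\}$.}
\end{equation}
In particular, the balanced null semigroups have order
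\[
\lam_n=\sum_{r=0}^{m}\binom{m}{r}\binom{n-m}{r}r!,
\]
and the balanced null monoids are commutative semiregular monoids of order $\lam_n+1$.

The next lemma is essentially \cite[Lemmas~4.4 and~4.5]{ABK}. The proof of (2) is the one given there.

\begin{lemma}\label{lbal}
The numbers $\lam_n$ have the following properties:
\begin{itemize}
\item[\rm(1)] $|S_{K,L}|\leq\lam_n$, with equality only if $S_{K,L}$ is balanced.
\item[\rm(2)] $\lam_n=\lam_{n-1}+\half{n}\lam_{n-2}$ for $n\geq3$.
\end{itemize}
\end{lemma}
\begin{proof}
The term of (\ref{eord}) with index $r$ equals
\[
\frac{1}{r!}\prod_{i=0}^{r-1}(a-i)(n-a-i)=\frac{1}{r!}\prod_{i=0}^{r-1}\bigl(a(n-a)-i(n-i)\bigr),
\]
and all the factors are positive. If $S_{K,L}$ is not balanced, then $a<m$, and so $a(n-a)<m(n-m)$.
Replacing $a$ with $m$ therefore increases each factor and adds positive terms to the sum. This
proves~(1).

For (2), take $|L|=m$ and $x\in K$. The elements of $S_{K,L}$ that are undefined at $x$ form a balanced
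null semigroup on $X-\{x\}$. For each of the $m$ points $y\in L$, those that send $x$ to $y$ correspond
bijectively to the elements of a balanced null semigroup on $X-\{x,y\}$.
\end{proof}

The following theorem is the main step of our proof.

\begin{theorem}\label{tsem}
Let $S$ be a commutative semiregular monoid in $\mi(X)$. Then:
\begin{itemize}
\item[\rm(1)] $|S|\leq\lam_n+1$.
\item[\rm(2)] If $n\geq4$ and $|S|=\lam_n+1$, then $S$ is a balanced null monoid.
\end{itemize}
\end{theorem}
\begin{proof}
Say that $K\subseteq X$ \emph{generates} $X$ if every point of $X$ has the form $x\bt$ with $x\in K$ and
$\bt\in S$. Since $1\in S$, the set $X$ generates itself. Fix a minimal generating set $K$, and let
$L=X-K$.

Every $\al\in S$ is determined by $\al|_K$. Indeed, given $y\in X$, write $y=x\bt$ with $x\in K$ and
$\bt\in S$. Then $y\al=(x\al)\bt$ by (\ref{ecom}), so $\al|_K$ determines both whether $y\al$ is defined
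and what its value is.

Next, $\al|_K\in S_{K,L}$ for every $\al\in S-\{1\}$. Otherwise, $x\al=x'$ for some $x,x'\in K$, where
$x\ne x'$ because $S$ is semiregular. Since $x'\bt=x(\al\bt)$ for all $\bt\in S$, the set $K-\{x'\}$
then generates $X$, contrary to the minimality of $K$.

Thus $\al\mapsto\al|_K$ is an injection from $S-\{1\}$ to $S_{K,L}$. By Lemma~\ref{lbal}(1),
\[
|S|-1\leq|S_{K,L}|\leq\lam_n,
\]
which proves (1).

Under the hypotheses of (2), both inequalities are equalities. Hence the injection is onto and $S_{K,L}$
is balanced. In particular, $|K|\geq2$. For $x\in K$ and $y\in L$, let $\tau_{xy}$ be the element of $S$
whose restriction to $K$ is $[x\,y]$. Then $\tau_{xy}$ is undefined at every $z\in L$. To see this, pick
$x'\in K-\{x\}$. Since $x'\tau_{x'z}=z$, we have $z\tau_{xy}=(x'\tau_{xy})\tau_{x'z}$ by (\ref{ecom}),
and $x'\tau_{xy}$ is undefined.

Now let $\al\in S-\{1\}$ and $y\in L$, and pick $x\in K$. By (\ref{ecom}), $y\al=(x\al)\tau_{xy}$. The
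right-hand side is undefined, because $x\al$ is either undefined or in $L$. Therefore $\al=\al|_K$. The
restriction map is onto $S_{K,L}$, so $S-\{1\}=S_{K,L}$.
\end{proof}

A subsemigroup of $\mi(X)$ is \emph{nilpotent} if each of its elements has a power equal to $0$. Although
we will not need it later, we note that \cite[Theorem~4.19]{ABK} follows at once.

\begin{cor}\label{cnil}
The largest commutative nilpotent subsemigroups of $\mi(X)$ have order $\lam_n$. For $n\notin\{1,3\}$,
they are precisely the balanced null semigroups.
\end{cor}
\begin{proof}
The balanced null semigroups are commutative and nilpotent of order $\lam_n$. If $T$ is any commutative
nilpotent subsemigroup, then no element of $T$ has a fixed point, so $1\notin T$ and Theorem~\ref{tsem}
applies to $T\cup\{1\}$. This leaves only the case of equality for $n=2$. Then $T=\{0,[x\,y]\}$ with
$X=\{x,y\}$, which is a balanced null semigroup.
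\end{proof}

\section{The Largest Commutative Semigroups in $\mi(X)$}

In this section, we combine Lemma~\ref{lspl} with Theorem~\ref{tsem} to obtain the classification
(Theorem~\ref{tgen}). Starting from $\lam_1=1$ and $\lam_2=2$, Lemma~\ref{lbal}(2) gives the following
values.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
n&1&2&3&4&5&6&7&8&9&10&11\\\hline
\lam_n&1&2&3&7&13&34&73&209&501&1546&4051\\\hline
2^n&2&4&8&16&32&64&128&256&512&1024&2048\\\hline
\end{array}
\]
The maximum order will turn out to be
\[
\mu_n=\begin{cases}2^n&\mbox{if $n<10$,}\\ \lam_n+1&\mbox{if $n\geq10$.}\end{cases}
\]
By the table, $\mu_n\geq\lam_n+1$ for all $n\geq1$, and the inequality is strict for $2\leq n\leq9$.

\begin{lemma}\label{lpro}
If $a$ and $b$ are positive integers with $a+b=n\geq10$, then $\mu_a\mu_b\leq\lam_n$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=10$, the product is $1024<\lam_{10}$. For $n=11$, it is either $2048$ or
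$\mu_1\mu_{10}=3094$, and both numbers are less than $\lam_{11}$.

Let $n\geq12$. By symmetry, we may take $a\geq b$, so that $a\geq6$. Then
\[
\mu_a\leq\mu_{a-1}+\half{a}\mu_{a-2}.
\]
For $a<10$, this holds because $2^a=2^{a-1}+2\cdot2^{a-2}$. For $a\geq10$, it holds because the
right-hand side is at least $\lam_{a-1}+1+\half{a}\lam_{a-2}=\lam_a+1$. Multiplying by $\mu_b$, and
applying the inductive hypothesis and Lemma~\ref{lbal}(2), we get
\[
\mu_a\mu_b\leq\mu_{a-1}\mu_b+\half{a}\mu_{a-2}\mu_b\leq\lam_{n-1}+\half{n}\lam_{n-2}=\lam_n.\qedhere
\]
\end{proof}

We are ready to prove the theorem of Ara\'ujo, Bentz, and Konieczny \cite[Theorem~5.3]{ABK}.

\begin{theorem}\label{tgen}
Let $|X|=n\geq1$ and $m=\half{n}$.
\begin{itemize}
\item[\rm(1)] For $n<10$, every commutative subsemigroup of $\mi(X)$ has at most $2^n$ elements, and
$E(\mi(X))$ is the only one that attains this bound.
\item[\rm(2)] For $n\geq10$, every commutative subsemigroup of $\mi(X)$ has at most
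\[
\lam_n+1=\sum_{r=0}^m\binom{m}{r}\binom{n-m}{r}r!+1
\]
elements, and those that attain this bound are precisely the balanced null monoids. These monoids are
isomorphic to one another. Their number is $\binom{n}{m}$ for even $n$, and $2\binom{n}{m}$ for odd $n$.
\end{itemize}
\end{theorem}
\begin{proof}
We use induction on $n$. If $n=1$, then $\mi(X)=E(\mi(X))$ and the result is clear. Let $n\geq2$, and let
$S$ be a commutative subsemigroup of $\mi(X)$ of maximum order. Then $1\in S$, since $S\cup\{1\}$ is also
a commutative subsemigroup. The semigroups named in the theorem are commutative of order $\mu_n$, so
$|S|\geq\mu_n$. We show that $S$ is one of them.

\vskip 1mm
\noindent{\bf Case 1.} $S$ is semiregular.
\vskip 1mm
By Theorem~\ref{tsem}(1), $\mu_n\leq|S|\leq\lam_n+1$. This is impossible for $2\leq n\leq9$. Hence
$n\geq10$ and $|S|=\lam_n+1$, and so $S$ is a balanced null monoid by Theorem~\ref{tsem}(2).

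\vskip 1mm
\noindent{\bf Case 2.} $S$ is not semiregular.
\vskip 1mm
Take $A$ and $B$ as in Lemma~\ref{lspl}, with $a=|A|$ and $b=|B|$. The inductive hypothesis gives
$|S_A|\leq\mu_a$ and $|S_B|\leq\mu_b$, so
\[
\mu_n\leq|S|\leq|S_A|\cdot|S_B|\leq\mu_a\mu_b.
\]
By Lemma~\ref{lpro}, this is impossible for $n\geq10$. Hence $n<10$, so $\mu_a\mu_b=2^n=\mu_n$ and
equality holds throughout. By the inductive hypothesis, $S_A=E(\mi(A))$ and $S_B=E(\mi(B))$. Every element
of $S$ is therefore the identity on its domain. Since $|S|=2^n$, we have $S=E(\mi(X))$.

\vskip 1mm
It remains to compare and count the balanced null monoids for $n\geq10$. Any bijection between two of them
that preserves $0$ and $1$ is an isomorphism. The set $K$ can be recovered from $S_{K,L}\cup\{1\}$ as the
union of the domains of the non-identity elements. Thus these monoids correspond bijectively to the sets
$K\subseteq X$ with $|K|\in\{m,n-m\}$, which gives the stated numbers.
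\end{proof}

\section{The Clique Number of $\cg(\mi(X))$}

In this section, we restate Theorem~\ref{tgen} for the commuting graph, as in
\cite[Corollary~6.1]{ABK}. The \emph{clique number} of a graph is the maximum size of a set of pairwise
adjacent vertices.

\begin{cor}\label{ccli}
The graph $\cg(\mi(X))$ has clique number $2^n-2$ for $2\leq n<10$, and $\lam_n-1$ for $n\geq10$.
\end{cor}
\begin{proof}
Let $\gam\ne0$ be central in $\mi(X)$, let $x\in\dom(\gam)$, and let $\vep$ be the idempotent with domain
$\{x\}$. Then $x\gam=x\vep\gam=(x\gam)\vep$, so $x\gam=x$. Lemma~\ref{lfix} with $\bt=[x\,y]$ shows that
$\gam$ also fixes every $y\ne x$. Hence the center of $\mi(X)$ is $\{0,1\}$. A largest set of pairwise
commuting elements contains the center, and it coincides with the commutative semigroup that it
generates. By Theorem~\ref{tgen}, the clique number is $\mu_n-2$.
\end{proof}

\section{Problems}

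Lemma~\ref{lfix} depends on injectivity, so our argument does not carry over as it stands to the semigroup
$T(X)$ of all maps from $X$ to $X$. The clique number of $\cg(T(X))$ was asked for in
\cite[Section~7]{ABK}. Paulista \cite{Pa25} has found the largest commutative subsemigroups of $T(X)$ for
$n\leq6$.

\begin{prob}
Can restriction to a minimal generating subset of $X$ be used to classify the largest commutative
subsemigroups of $T(X)$ for all $n$?
\end{prob}

Shchastnyi \cite{Sh26} has sharpened Schur's bound by taking the nilpotency index into account. This
suggests a similar refinement of Corollary~\ref{cnil}.

\begin{prob}
For $3\leq k\leq n$, determine the maximum order of a commutative subsemigroup $S$ of $\mi(X)$ such that
$S^k=\{0\}$ and $S^{k-1}\ne\{0\}$.
\end{prob}

\end{document}
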